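\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Absence of exact band collapse in two-band superlattices
in alternating fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the quasienergies of a tight-binding superlattice with two
dipole-coupled minibands, in an ac field with zero or resonant dc bias.
Continuation to complex crystal momentum yields three exact results:
(i) for every nonzero interband coupling, no field with finitely many
harmonics can collapse either band, and every wave packet moves
ballistically; (ii) for a harmonic field above an explicit threshold,
the high Fourier components of the dispersion relation are governed by
the larger of the Bessel and Neumann functions, $|J_n|$ and $|Y_n|$,
which never vanish together; and (iii) for weak, nonresonant coupling
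the smallest bandwidth near a zero of $J_n$ is precisely of second order
in the coupling. Square-wave fields, in contrast, can collapse both
bands exactly.
\end{abstract}
\maketitle

Dynamical localization is the ac counterpart of Bloch oscillations.
Consider an electron in a single cosine band of a lattice with period
$d$, driven by a field $E_0+E_1\cos\omega t$ with $eE_0d=n\hbar\omega$.
Its quasienergy band has a width proportional to
$|J_n(eE_1d/\hbar\omega)|$. At a zero of the Bessel function the band
collapses, and any wave packet is restored after each period
\cite{Dunlap,Holthaus}. Signatures of this effect have been seen in
semiconductor superlattices and with cold atoms \cite{Keay}.

Much theoretical work has addressed its fate beyond the one-band model.
Rotvig, Jauho, and Smith \cite{RJS} computed the quasienergies of the
two-band model of Fukuyama {\it et al.} \cite{Fukuyama}. They reported a
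strict collapse at one root of $J_0$ and narrowing at the others.
Holthaus and Hone \cite{HH} also found collapses of two coupled bands in
combined dc and ac fields, and Duan, Peng, and co-workers \cite{Duan}
mapped out regions of localization numerically. Hino {\it et al.}
\cite{Hino} found that the narrowing is lost under strong driving at a
Zener resonance. For a single band, hopping beyond nearest neighbors is
known to leave a residual width \cite{Eckardt}, and Dignam and de Sterke
\cite{Dignam} showed that localization irrespective of the band shape
requires a discontinuous field.

A computed spectrum cannot distinguish a flat band from a very narrow
one, and an expansion in a small parameter cannot exclude a collapse at
special finite parameter values. To our knowledge it has therefore
remained undecided whether two coupled minibands can collapse
{\it exactly}. In this paper we prove that they cannot, for any coupling
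strength and any waveform with finitely many harmonics. In particular,
the collapse seen in Ref.~\cite{RJS} is only approximate.

We use the Hamiltonian of Refs.~\cite{RJS,Fukuyama},
\begin{align}
H=\sum_l\Big[&(\Delta_0^a+leEd)a_l^\dagger a_l
 +(\Delta_0^b+leEd)b_l^\dagger b_l\nonumber\\
&+\Big(\frac{\Delta_1^b}{4}b_{l+1}^\dagger b_l
 -\frac{\Delta_1^a}{4}a_{l+1}^\dagger a_l\nonumber\\
&\qquad+eER\,a_l^\dagger b_l+\mathrm{h.c.}\Big)\Big],
\end{align}
with bandwidths $\Delta_1^{a,b}>0$ and a real dipole element $R$. We set
$\hbar=d=\omega=1$ and write $r=R/d$, $\Delta=\Delta_0^b-\Delta_0^a$,
$W=(\Delta_1^b+\Delta_1^a)/2$, and $V=(\Delta_1^b-\Delta_1^a)/2$, so that
$|V|<W$. The field is
\begin{equation}\label{field}
F(t)\equiv eE(t)d=n+\sum_{\nu=1}^N F_\nu\cos(\nu t+\gamma_\nu),
\end{equation}
where $n$ is an integer, $N\ge1$, $F_N\neq0$, and $2\pi$ is the smallest
period.

In the basis of accelerated Bloch states \cite{Krieger} the momentum is
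$k(t)=K-A(t)$, with $A(t)=\int_0^tF\,dt'$. After removal of the mean
energy of the two bands, their amplitudes obey
\begin{equation}\label{two}
i\dot\psi=\big[-\tfrac12(\Delta+W\cos k)\sigma_3+rF\sigma_1\big]\psi ,
\end{equation}
where $\sigma_{1,3}$ are Pauli matrices. Let $D(K)$ be the trace of the
one-period propagator of Eq.~(\ref{two}). The two quasienergies
$\epsilon(K)$ solve the dispersion relation
\begin{align}
D(K)&=2\cos[\chi(K)-2\pi\epsilon],\label{disp}\\
\chi(K)&=\pi(\Delta_0^a+\Delta_0^b)+\frac V2\int_0^{2\pi}\cos k\,dt .
\nonumber
\end{align}
We shall prove the following statements for $r\neq0$.

(i) {\it For every field (\ref{field}), neither quasienergy is constant
on any interval of $K$. The quasienergy spectrum is purely absolutely
continuous. For every initial state with finite $\langle l^2\rangle$,
the ratio $\langle l^2\rangle/t^2$ has a positive limit as $t\to\infty$
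through multiples of the period.}

(ii) {\it Let $F=n-\alpha\cos t$ with $\alpha>0$, and write
$D=\sum_mD_me^{imK}$. If $\alpha$ is not below the first positive zero
of $Y_n$, then}
\begin{equation}\label{type}
\limsup_{m\to\infty}\,(m!\,|D_m|)^{1/m}
=\frac{\pi W}{2}\max\{|J_n(\alpha)|,|Y_n(\alpha)|\}.
\end{equation}
{\it For smaller $\alpha$ the right side is $\pi W|J_n(\alpha)|/2$.}

(iii) {\it For the same field, let $\alpha_0>0$ be a zero of $J_n$ and
let $\Delta$ be noninteger. For small $r$ and $\alpha-\alpha_0$, the
width of each band lies between two positive constant multiples of
$|\alpha-\alpha_0|+r^2$.}

Equation (\ref{type}) should be compared with the uncoupled case. There
$D=2\cos(\pi\Delta+\pi WJ_n\cos K)$, and the left side equals
$\pi W|J_n|/2$ for all $\alpha$. The Neumann function appears as soon as
$r\ne0$, with a weight that does not depend on $r$.

\paragraph{Complex crystal momentum.}
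Following the idea used by Thomas for static crystals \cite{Thomas}, we
let $K$ become complex. With $\lambda=iWe^{iK}/4$ and $s(t)=-iA(t)$,
Eq.~(\ref{two}) reads
\begin{equation}\label{sys}
\dot\psi=\Big[\Big(\lambda e^s+\frac{i\Delta}{2}
-\frac{W^2e^{-s}}{16\lambda}\Big)\sigma_3+r\dot s\,\sigma_1\Big]\psi .
\end{equation}
Our main task is to establish a growth law for $D$. We shall find
finitely many nonzero complex numbers $\ell_j$, determined by the field,
whose sum is $I=\int_0^{2\pi}e^sdt$, and for which
\begin{equation}\label{growth}
\limsup_{\substack{|\lambda|\to\infty\\ \lambda\in e^{i\theta}\mathbb R}}
\frac{\ln|D|}{|\lambda|}=h(\theta)\equiv
\sum_j|\re(e^{i\theta}\ell_j)|
\end{equation}
whenever no term of the sum vanishes.

Statement (i) follows from this law. If $\epsilon$ were constant on an
interval, Eq.~(\ref{disp}) would hold with that constant for all complex
$K$, both sides being entire. Since $i\chi=(V/W)\lambda I+O(1)$, the left
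side of Eq.~(\ref{growth}) would then be at most
$(|V|/W)|\re(e^{i\theta}I)|<h(\theta)$, a contradiction.

For real $K$ the quasienergies $\epsilon_\pm$ and their projectors
$P_\pm$ can be chosen analytic, by Rellich's theorem \cite{Kato}. The
velocities $d\epsilon_\pm/dK$ thus have only isolated zeros, which gives
absolute continuity. An initial state $\Psi(K)$ evolves stroboscopically
into $\sum_\pm e^{-i\epsilon_\pm t}P_\pm\Psi$. Applying $l=i\partial_K$,
as in the static case \cite{Asch}, we obtain
\begin{equation}
\frac{\langle l^2\rangle}{t^2}\to\sum_\pm\int_{-\pi}^{\pi}
\frac{dK}{2\pi}\Big(\frac{d\epsilon_\pm}{dK}\Big)^2|P_\pm\Psi|^2>0 .
\end{equation}

We turn to the proof of Eq.~(\ref{growth}). The coefficients in
Eq.~(\ref{sys}) are entire and periodic in $t$. Hence $D$ may be computed
along any contour from a point $t_0$ to $t_0+2\pi$, which we regard as
closed. Exponential growth of such a trace is well known when
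$\re(\lambda\int e^sdt)$ is monotonic along the contour \cite{GMN}. At a
one-band collapse, however, $I=0$ and no such contour exists. We shall
instead join monotonic pieces far out in the complex $t$ plane, and
calculate the interband transfer at the joints.

\paragraph{Complex time.}
As $\im t\to\pm\infty$ we have $|\dot s|\to\infty$ and
$\ddot s/\dot s\to\mp iN$, uniformly in $\re t$. Fix a small $\kappa>0$,
and call each connected component of the set $|e^s/\dot s|<\kappa$ a
{\it valley}. The valleys lie at large $|\im t|$. They avoid the vertical
half-lines on which the dominant exponential in $s$ is positive, so each
is confined to a vertical strip.

In a valley put $\zeta=s-\ln\dot s$. Since $|dt/d\zeta|<1$, every path in
the half-plane $\re\zeta<\ln\kappa$ lifts to the valley. Thus $\zeta$ is
a covering map, and hence a conformal bijection onto this half-plane.
Furthermore,
\[
e^sdt=e^\zeta(1-\ddot s/\dot s^2)^{-1}d\zeta .
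\]
The factor multiplying $e^\zeta$ is uniformly close to one, and tends to
one as $\re\zeta\to-\infty$. Define
\begin{equation}
x=e^\eta=\int e^sdt ,
\end{equation}
integrating from $\re\zeta=-\infty$ at fixed $\im\zeta$. Then
$\eta-\zeta$ and $d\eta/d\zeta-1$ are uniformly small. Consequently
$\eta$ is one-to-one and its range contains a half-plane $|x|\le x_0$,
with the same $x_0$ for all valleys. Geometrically, this region is an
infinitely-sheeted disc around a logarithmic branch point $x=0$
\cite{Nevanlinna}.

Let $q=d\eta/dt=e^s/x$, and let a prime on $q$ denote $d/d\eta$. We have
$s=\eta+\ln q$ and $\dot s=q+q'$. As $\re\eta\to-\infty$, $q/\dot s\to1$
and $d\dot s/d\eta=\ddot s/q\to\mp iN$. Integration in the sector
$|\im\eta|\le-\re\eta$, followed by Cauchy's estimates, gives
\begin{equation}\label{q}
q/\eta\to\mp iN,\qquad q'\to\mp iN,\qquad q''=O(1/\eta)
\end{equation}
for bounded $\im\eta$. The upper signs refer to valleys with $\im t>0$.
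Differentiating $\dot s=q+q'$ once more, we also find
\begin{equation}\label{qprime}
q'=\dot F/F+O(1/\eta).
\end{equation}
In the variable $\xi=\lambda x$, Eq.~(\ref{sys}) takes the exact form
\begin{gather}
\frac{d\psi}{d\xi}=\Big[\sigma_3+
\frac{\delta\sigma_3+\rho\sigma_1}{\xi}\Big]\psi,\label{local}\\
\delta=\frac{i\Delta}{2q}-\frac{W^2}{16q^2\xi},\qquad
\rho=r\Big(1+\frac{q'}{q}\Big).\nonumber
\end{gather}

\paragraph{Choice of contour.}
We measure lengths by $|e^sdt|$. This metric is flat, with $\int e^sdt$
as a Cartesian coordinate. Remove from every valley the obstacle
$|x|<x_1$, where $x_1\ll x_0$. Outside the obstacles
$|e^s|\ge x_1|\dot s|/2$, so $|e^s|$ is bounded below and diverges with
$|\im t|$. By compactness there is a shortest closed contour avoiding the
obstacles. Its length is at most $2\pi$, that of the real period.

Locally this is a shortest path in a plane with a disc removed. Either it
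touches no obstacle and is a single straight segment, in which case
$I\neq0$, or it consists of straight segments joined tangentially by arcs
of $|x|=x_1$. An arc may reduce to a point. In the second case each
segment is longer than $x_0$, so there are at most $2\pi/x_0$ of them.
We can therefore let $x_1\to0$ along a sequence such that the number of
segments is fixed and their integrals $\int e^sdt$ converge. The limits
are nonzero and define the $\ell_j$.

Now fix $\theta$ as in Eq.~(\ref{growth}), and choose $c>0$ with
$|\cos\arg(e^{i\theta}\ell_j)|>2c$ for all $j$. Where a segment runs from
$|x|=x_0$ to its point of tangency, replace that portion by the radius
leading to $x=0$. We call the modified segment a {\it leg}. Its integral
$\tilde\ell_j$ differs from that of the segment by at most $2x_1$, and
its direction by at most $\arcsin(x_1/x_0)$. Clearly
$\sum_j\tilde\ell_j=I$, whence $\sum_j\ell_j=I$. For small $x_1$ the angle
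$\varphi=\arg(\lambda e^sdt)$ satisfies $|\cos\varphi|\ge c$, with a fixed
sign of the cosine on each leg. We fix such an $x_1<cx_0$. Constants in
the estimates below may depend on it, but not on $|\lambda|$.

At each visit to a valley, the incoming and outgoing radii lie in two of
the sectors $|\arg\xi-p\pi|<\pi/2$, say those with integer indices $p$
and $p'$. Because the shortest contour is tangent to the obstacle, the
radii enclose an angle of at least $2\arccos(x_1/x_0)$. Two radii in the
same sector would enclose at most $2\arccos c$. Therefore
\begin{equation}\label{distinct}
p\neq p' .
\end{equation}
Finally, we stop the legs at $|\xi|=\xi_0$, where $\xi_0$ is a large
constant, and join them by arcs of this circle.

\paragraph{Propagation along the contour.}
Put $L=\ln|\lambda|$ and $d\tau=|\lambda e^sdt|$. On a leg,
\begin{equation}
d\psi/d\tau=[(e^{i\varphi}+b_3)\sigma_3+b_1\sigma_1]\psi .
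\end{equation}
Here $b_{1,3}=O(1/\xi)$ on the radii, by Eq.~(\ref{local}), and
$b_{1,3}=O(1/\lambda)$ on the compact middle part. For large $\xi_0$ and
$|\lambda|$ we thus have $|b_{1,3}|\le c/10$ and
$\int|b_{1,3}|\,d\tau=O(L)$.

Suppose that $\cos\varphi\ge c$; the other case follows by interchanging
the components of $\psi$. The ratio $g=\psi_1/\psi_2$ obeys
\begin{equation}\label{ricc}
dg/d\tau=2(e^{i\varphi}+b_3)g+b_1(1-g^2).
\end{equation}
On $|g|=1/2$ this gives $d\ln|g|/d\tau>0$. The disc $|g|\le1/2$ is
therefore invariant under backward propagation. Likewise
$|\psi_2/\psi_1|\le1/2$ is invariant under forward propagation.

Let $u$ be the solution equal to $(1,0)$ at the start of the leg, and $v$
the one equal to $(0,1)$ at its end. Their Wronskian
$[u,v]=u_1v_2-u_2v_1$ is a constant,
$\Lambda=u_1(\mathrm{end})=v_2(\mathrm{start})$. Integrating
$d\ln u_1/d\tau$ on leg $j$, we get
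\begin{equation}\label{Lam}
\ln|\Lambda_j|=|\re(\lambda\tilde\ell_j)|+O(L).
\end{equation}
The vectors $\hat u=u(\mathrm{end})/\Lambda$ and
$\hat v=v(\mathrm{start})/\Lambda$ are bounded. Expansion in $u$ and $v$
shows that the leg maps an initial vector $\psi$ to
$\Lambda[\psi,\hat v]\hat u+O(|\psi|/|\Lambda|)$. The propagator $C_j$
along the arc from leg $j-1$ to leg $j$ is bounded, by
Eq.~(\ref{local}). Multiplying and taking the trace, we obtain
\begin{equation}\label{product}
D=\pm\Big(\prod_j\Lambda_j\Big)
\Big[\prod_jw_j+O(e^{-c'|\lambda|})\Big],
\end{equation}
with $c'>0$ and bounded factors $w_j=[C_j\hat u_{j-1},\hat v_j]$.

It now suffices to show that
\begin{equation}\label{need}
|w_j|\ge L^{-2}\quad\text{for all $j$ and large $L$}
\end{equation}
on at least one of the rays $\lambda=\pm|\lambda|e^{i\theta}$. Indeed, the
left side of Eq.~(\ref{growth}) then equals
$\sum_j|\re(e^{i\theta}\tilde\ell_j)|$, and we may let $x_1\to0$. If no
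obstacle is touched, there is one factor $w=[\hat u,\hat v]$, and
$|w|\ge3/4$. Otherwise $w_j$ is the Wronskian of two solutions of
Eq.~(\ref{local}) that decay outwards along the two radii.

\paragraph{Interband transfer in a valley.}
We compare Eq.~(\ref{local}) with the equation in which $\delta$ and
$\rho$ are frozen at $\delta_0=i\Delta/2q$ and $\rho_0=r(1+q'/q)$,
evaluated at $\eta=-\ln\lambda$. By Eq.~(\ref{q}),
\begin{equation}\label{frozen}
\delta_0=\pm\frac{\Delta}{2NL}+o(L^{-1}),\quad
\rho_0=r-\frac rL+o(L^{-1}),
\end{equation}
and $|\delta-\delta_0|+|\rho-\rho_0|=O(L^{-2}\ln|\xi|)$ for
$\xi_0\le|\xi|\le|\lambda|^{1/2}$.

For constant $\delta$ and $\rho$, Eq.~(\ref{local}) is the confluent
hypergeometric system. It has a solution $y_p$ that decays in sector $p$,
depends analytically on $\delta$ and $\rho$, and retains its asymptotic
form for $|\arg\xi-p\pi|<3\pi/2$ \cite{Sibuya}. We normalize these
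solutions by
\begin{gather*}
y_0\simeq e^{-\xi}\xi^{-\delta}(0,1),\qquad
y_1\simeq e^{\xi}\xi^{\delta}(1,0),\\
y_{p+2}(\xi)=y_p(\xi e^{-2\pi i}).
\end{gather*}

To estimate the error of freezing, take a radius with even $p$ and
$\tau=|\xi|$; for odd $p$ interchange the components. The ratios $g$ of
the exact and of the frozen decaying solution both lie in $|g|\le1/2$.
By Eq.~(\ref{ricc}) their difference $f$ obeys
$df/d\tau=\Gamma f+O(L^{-2}\ln\tau)$ with $\re\Gamma\ge c$. Integration
from $\tau=|\lambda|^{1/2}$ down to $\xi_0$ gives $f(\xi_0)=O(L^{-2})$.
Freezing also changes $C_j$ by $O(L^{-2})$. Hence
\begin{equation}\label{w}
w_j=Z_j\,[y_p,y_{p'}]+O(L^{-2}).
\end{equation}
The right side is evaluated at $(\delta_0,\rho_0)$. The factor $Z_j$,
which normalizes the dominant components to one at $|\xi|=\xi_0$, is
analytic and nonzero near $(0,r)$.

The Wronskians follow from the regular singularity at $\xi=0$, whose
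exponents are $\pm\mu$ with $\mu^2=\rho^2+\delta^2$. The monodromy has
unit determinant and trace $2\cos2\pi\mu$, so that
$y_{p+2}+y_{p-2}=2\cos(2\pi\mu)\,y_p$. The asymptotic forms give
$[y_1,y_0]=1$ and $[y_{-1},y_0]=e^{2\pi i\delta}$. With
$S_m=\sin(2\pi m\mu)/\sin(2\pi\mu)$, the recursion yields, for every
integer $m$,
\begin{gather}
[y_{2m+1},y_0]=S_{m+1}-e^{2\pi i\delta}S_m,\label{odd}\\
[y_{2m},y_0]=S_mB_+,\qquad [y_{2m+1},y_1]=S_mB_-,\label{even}
\end{gather}
where $B_+=[y_2,y_0]$ and $B_-=[y_1,y_{-1}]$. These formulas cover all
pairs, since shifting both indices by two leaves a Wronskian unchanged.
The determinant identity
$B_+B_-=[y_2,y_1][y_0,y_{-1}]+[y_2,y_{-1}][y_1,y_0]$ gives
\begin{equation}\label{BB}
B_+B_-=4e^{2\pi i\delta}\sin\pi(\mu+\delta)\,\sin\pi(\mu-\delta).
\end{equation}
Moreover, the substitution $\psi(\xi)\to\sigma_1\psi(\xi e^{-i\pi})$
reverses $\delta$ and shifts $p$ by one. Thus $B_-(\delta,\rho)$ equals
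$B_+(-\delta,\rho)$ up to a nonvanishing analytic factor.

We now insert Eq.~(\ref{frozen}), noting that $\mu=\rho_0+O(L^{-2})$
because $r\ne0$. There are three cases.

(a) Let $p-p'$ be odd. At $\delta=0$, Eq.~(\ref{odd}) reduces to
$G(\mu)=\cos[(2m+1)\pi\mu]/\cos\pi\mu$, which has only simple zeros.
Either $G(r)\neq0$, or the real part of Eq.~(\ref{odd}) is
$-rG'(r)/L+o(L^{-1})$, since the term linear in $\delta_0$ is imaginary
to this order. In both cases $|w_j|\ge\mathrm{const}/L$.

(b) Let $p-p'=2m$ and let $r$ be noninteger. By Eq.~(\ref{distinct}),
$m\ne0$, so $S_m$ has only simple zeros. By Eq.~(\ref{BB}),
$B_\pm(0,r)\ne0$. Again $|w_j|\ge\mathrm{const}/L$.

(c) Let $p-p'=2m$ and let $r$ be an integer. Then $S_m\to m\neq0$, but
Eq.~(\ref{BB}) and the symmetry show that both $B_\pm$ vanish at $(0,r)$.
Their product begins with $4\pi^2[(\rho-r)^2-\delta^2]$. Their linear
parts are therefore nonzero multiples of $\rho-r\pm\varsigma\delta$, with
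a fixed sign $\varsigma$. From Eq.~(\ref{qprime}),
\begin{equation}\label{lin}
\rho_0-r\pm\delta_0=\frac1q\Big(r\frac{\dot F}{F}
\pm\frac{i\Delta}{2}\Big)+O(L^{-2}).
\end{equation}
If $N\ge2$, the field contains a harmonic $\nu$ with $1\le\nu<N$, because
$2\pi$ is its smallest period. Take the largest such $\nu$. Since $|F|$
is of order $L$, the deviation of $\dot F/F$ from its limit is exactly of
order $L^{-1+\nu/N}$. Whether or not the bracket in Eq.~(\ref{lin}) tends
to zero, we get $|w_j|\ge\mathrm{const}\,L^{-2+1/N}$.

This proves Eq.~(\ref{need}), except in case (c) with $N=1$. We settle
that case next.

\paragraph{Harmonic fields.}
For $N=1$ we may shift the origin of time so that $F=n-\alpha\cos t$ and
$s=i(\alpha\sin t-nt)$. In each valley $s/\eta\to1$ as $\eta\to-\infty$
along the real axis. It follows that there are just two valleys per
period: $P$, around $t=i\infty$, and $Q$, around $t=\pi-i\infty$. The
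metric and the obstacles are symmetric about the lines $\re t=0$ and
$\re t=\pi$. We can thus take as our shortest contour the shortest path
between these lines, together with its mirror image.

Let $\mathcal L$ be the infimum of the lengths of all closed contours,
without obstacles. No path between the lines is shorter than
$\mathcal L/2$, and the length of ours tends to $\mathcal L/2$ as
$x_1\to0$. For small $x_1$ it has only one straight piece. Otherwise it
would touch an obstacle between two straight pieces, each longer than
$x_0/2$. We could then connect that point to the symmetry line through
the obstacle, at a cost below $2x_1$, and discard one of the pieces. This
would give a length below $\mathcal L/2$.

Two possibilities remain. If an end of the straight piece is not on an
obstacle, it joins its mirror image, and there is a single leg with
\begin{equation}\label{one}
\ell_1=I=2\pi J_n(\alpha).
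\end{equation}
Otherwise there are two legs, from $P$ to $Q$ and on to $P+2\pi$.
Sommerfeld's integrals for the Hankel functions \cite{Watson} give
\begin{equation}\label{twolegs}
\ell_1=\ell_2^*=\int_{i\infty}^{\pi-i\infty}e^sdt
=\pi[J_n(\alpha)+iY_n(\alpha)].
\end{equation}

An even $p-p'$ requires opposite signs of $\cos\varphi$ on adjacent legs.
Case (c) can therefore arise only with two legs. Then one of $P,Q$
contributes $B_+$ and the other $B_-$, and $\lambda\to-\lambda$
interchanges the two. By Eq.~(\ref{frozen}), $\delta_0$ has opposite signs
in $P$ and $Q$ to leading order. On one ray, both $Lw_j$ thus tend to
nonzero multiples of $r-\Delta/2$, and on the other to nonzero multiples
of $r+\Delta/2$. These numbers cannot both vanish. The proof of
Eq.~(\ref{growth}), and hence of (i), is complete.

To decide between Eqs.~(\ref{one}) and (\ref{twolegs}), note that
$\mathcal L=\sum_j|\ell_j|>0$. Indeed, the segments are part of the
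shortest contour, while the legs yield contours whose length exceeds the
total length of the segments by only $O(x_1)$. Thus $\mathcal L/2\pi$
equals either $|J_n|$ or $(J_n^2+Y_n^2)^{1/2}$.

Furthermore, $\mathcal L$ is continuous in $\alpha$. Under
$\alpha\to e^\beta\alpha$, the map that keeps $\re t$ and
$\alpha\sinh(\im t)$ fixed changes lengths by at most a factor
$e^{(|n|+1)|\beta|}$. The alternative can therefore switch only at a zero
of $Y_n$. Between consecutive zeros of $Y_n$ lies a zero of $J_n$
\cite{Watson}, where $\mathcal L>0$ excludes Eq.~(\ref{one}). Below the
first zero, Eq.~(\ref{twolegs}) is excluded because $\mathcal L\le2\pi$
while $|Y_n|\to\infty$ as $\alpha\to0$. Hence
$h=2\pi|J_n\cos\theta|$ below the first zero of $Y_n$, and from there on
\begin{equation}
h(\theta)=2\pi\max\{|J_n\cos\theta|,\,|Y_n\sin\theta|\}.
\end{equation}

The function $\sum_{m\ge0}D_mz^m$, with $z=e^{iK}$, differs from $D$ by a
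bounded amount for $|z|\ge1$. It is entire and of exponential type, as is
seen by integrating Eq.~(\ref{sys}) along the real axis. The type of such
a function equals $\limsup(m!\,|D_m|)^{1/m}$. It also equals the largest
growth rate along a ray, and that rate is continuous in the direction
\cite{Levin}. Since $|\lambda|=W|z|/4$, statement (ii) follows.

\paragraph{Weak coupling.}
Conjugation by $\sigma_3$ shows that $D$ is even in $r$. Let $D^{(2)}(K)$
be its $r^2$ coefficient at $\alpha=\alpha_0$. Here
$\ell_{1,2}=\pm i\pi Y_n(\alpha_0)$. We take $\theta=\pi/2$, so that
$p-p'$ is even and nonzero in both valleys.

The estimates (\ref{Lam}), (\ref{product}), and (\ref{w}) hold uniformly
for complex $|r|\le1$, and all quantities in them are analytic in $r$. At
$r=0$ the system is diagonal, so $w_1=w_2=0$ exactly. By Eq.~(\ref{BB})
and the symmetry, each of $B_\pm(0,\rho)$ has a simple zero at $\rho=0$,
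where $S_m=m\neq0$. The derivatives $\partial w_j/\partial r$ at $r=0$
therefore have nonzero limits as $L\to\infty$. Extracting the $r^2$
coefficient of Eq.~(\ref{product}), with Cauchy's estimate for the error
term, we find
\begin{equation}
\ln|D^{(2)}|=2\pi|\lambda Y_n(\alpha_0)|+O(L).
\end{equation}
In particular, $1$, $\cos K$, and $D^{(2)}(K)$ are linearly independent.

For noninteger $\Delta$, Eq.~(\ref{disp}) can be solved analytically near
$r=0$, $\alpha=\alpha_0$. Uniformly in real $K$,
\begin{align}
\epsilon^{a,b}={}&\Delta_0^{a,b}\mp\frac{\Delta_1^{a,b}}{2}
J_n(\alpha)\cos K\pm\frac{r^2D^{(2)}(K)}{4\pi\sin\pi\Delta}\nonumber\\
&+O(r^2|\alpha-\alpha_0|+r^4).
\end{align}
The bandwidth $\max\epsilon-\min\epsilon$ is a norm on functions modulo
constants. On the span of $\cos K$ and $D^{(2)}$ it is thus equivalent to
the sum of the moduli of the two coefficients. Since the zero $\alpha_0$
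is simple, this proves (iii). Retuning the amplitude cannot remove the
second-order width.

\paragraph{Square-wave fields.}
The restriction on the waveform in (i) cannot simply be dropped. To see
this we combine the square wave known from one-band models
\cite{Zhu,Dignam} with the revivals of commensurate Stark ladders
\cite{Breid}. In a static field $F_0$, the propagator of Eq.~(\ref{two})
over one Bloch period has eigenvalues $e^{\pm i\vartheta}$. They do not
depend on $K$, which only shifts the origin of time \cite{HoneZhao}. They
are the same for $-F_0$, by $k\to-k$ and conjugation by $\sigma_3$.

Let the field alternate between $F_0$ and $-F_0$, each lasting $m$ Bloch
periods. If $m\vartheta$ is a multiple of $\pi$, each half-period
propagator is $\pm1$. Since also $\int\cos k\,dt=0$, both bands collapse
exactly. For $\Delta\ne0$ such an $m$ exists for a dense set of
amplitudes. Indeed, $\cos\vartheta$ is analytic in $F_0>0$, and it is not
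constant, since $\cos\vartheta-\cos(\pi\Delta/F_0)\to0$ as $F_0\to0$ by
the Riemann-Lebesgue lemma. The partial Fourier sums of such a square
wave converge in the mean, so their propagators converge uniformly in
$K$. They give bands that are arbitrarily narrow, but by (i) never flat.

In summary, any dipole coupling between two cosine minibands removes
exact dynamical localization in fields with finitely many harmonics. The
obstruction is interband transfer at complex times. For a harmonic field
its strength at the one-band collapse points is set by the Neumann
function, and for weak nonresonant coupling it leaves a bandwidth of
order $(R/d)^2$.

\end{document}
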